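# A Bounded Number of Unitaries Suffices for the Laplace Operator in Every Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give exact linear combination of unitaries (LCU) decompositions of the finite difference Laplacian on a box whose number of terms depends on neither the grid nor the dimension $d$. For every $d\ge 2$, four real orthogonal terms suffice for Dirichlet, periodic, symmetrized Neumann/Robin and mixed boundary conditions. Six suffice for the nonsymmetric ghost-point discretization, for which Hogancamp, Demirdjian and Gunlycke use up to $10d$. Each term is an ancilla-free circuit whose size is linear in the number of qubits. In one dimension three terms suffice, and we prove that the Dirichlet Laplacian is never a combination of two real orthogonal matrices. We also obtain an exact block encoding with two ancilla qubits in every dimension. Finally, for a first-order term with a polynomial coefficient of degree $k$ on $2^n$ grid points, we lower the number of terms from $O(n^k)$ to $27$.

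## 1. Introduction

Many quantum algorithms for the Poisson equation access the discrete Laplacian through an LCU decomposition. The number of terms $m$ matters in two ways. The Variational Quantum Linear Solver (VQLS) [2] evaluates a number of circuits quadratic in $m$, and the standard block encoding [3] needs $\lceil\log_2 m\rceil$ ancilla qubits. Every matrix is a combination of two complex unitaries, so the difficulty lies in making $m$ small while keeping exact and short circuits.

Hogancamp, Demirdjian and Gunlycke [1] decompose the one-dimensional Dirichlet matrix into five terms and the Neumann/Robin matrix into ten, each with $O(n)$ gates on $2^n$ grid points. Kharazi et al. [4] also use five Dirichlet terms. Ayoub and Baeder [5] use four, based on the splitting into even and odd bonds that also appears in [6]. In $d$ dimensions these constructions are applied one coordinate at a time, which gives $\Theta(d)$ terms. The explicit block encodings of [7, 8] likewise select a coordinate with an extra register. The one in [8] uses $3+\lceil\log_2 d\rceil$ ancillas and has been combined with VQLS in [9]. For sums of $m$ black-box unitaries, logarithmically many ancillas are necessary in the exact query model of [10].

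In this work we show that the Laplacian escapes this growth. Three or four terms suffice for the symmetric problems and six for the nonsymmetric ones, with no increase in the order of the total gate count. To our knowledge these are the first exact decompositions with linear-size circuits whose length is independent of $d$.

The proof has two steps. First we split the Laplacian into two pieces, each of which acts trivially on a number of system qubits proportional to $d$. We then use those idle qubits, whatever their state, to make the contributions of different coordinates anticommute. Each piece becomes an anticommutator $PQ+QP$ of two reflections, which is a sum of two unitaries.

The underlying algebra is classical. Inner products are realized as anticommutators in Tsirelson's construction [11], and normalized sums of anticommuting reflections are used in unitary partitioning [12] and in Clifford loaders [13]. Our contribution is to apply this to a sum of commuting operators, and to find the required workspace inside the grid registers.

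Sections 2 and 3 fix notation and the discrete problems, and Section 4 states the results. The decompositions are derived in Section 5 and their circuits in Section 6. Section 7 completes the proofs, Section 8 treats first-order terms, and Section 9 lists open questions.

## 2. Preliminaries

### 2.1. Notation

A register of $n$ qubits has basis $|j\rangle$, $0\le j<N=2^n$. Its *top* and *bottom* qubits hold the most and least significant bits. We write $X,Z,H$ for the usual gates, and
$$J=|0\rangle\langle1|-|1\rangle\langle0|,\qquad R_y(\theta)=e^{-i\theta Y/2}.$$
The operators $X_e$ and $J_e$ apply $X$ and $J$ to the bottom qubit. The increment is $S|j\rangle=|j+1 \bmod N\rangle$, and $S^2$ commutes with $X_e$ and $J_e$. The *fold* $F=F^T=F^{-1}$ applies a CNOT from the top qubit to every other qubit. Identity factors are usually omitted, and $\|\cdot\|$ is the spectral norm.

The *weight* of a decomposition $A=\sum_l c_lU_l$ is $\lambda=\sum_l|c_l|$. Always $\lambda\ge\|A\|$.

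The *real gates* are $X$, $Z$, $H$, CNOT, Toffoli and the rotations $R_y(\theta)$. A *clean* ancilla starts and ends in $|0\rangle$. A *borrowed* qubit may be in any state and is restored. Depth refers to unrestricted connectivity.

**Lemma 2.1.**

(a) With one borrowed qubit, $S$ and a NOT gate with $n$ controls can be built from $O(n)$ $X$, CNOT and Toffoli gates.

(b) Let $g$ be real orthogonal on at most ten qubits. With one borrowed qubit, $g$ controlled on $n$ other qubits being zero takes $O(n+1)$ real gates, of which $O(1)$ are rotations. An uncontrolled $g$ on three qubits needs no borrowed qubit.

(c) For complex unitary $g$, the same gate bound holds with one clean ancilla and arbitrary one-qubit gates.

*Proof.* Part (a) is from [14] and [15, Lemmas 7.2 and 7.3].

For (b), factor $g$ into boundedly many coordinate-plane rotations and sign changes. Up to conjugation by $X$ and CNOT gates, each is a multiply controlled $R_y$ or $Z$. Now use $Z=HXH$ and $R_y(\theta)=R_y(\theta/2)XR_y(-\theta/2)X$, where only the $X$ gates need controls. On three qubits these are Toffoli gates.

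For (c), compute the control condition into the ancilla, borrowing a target qubit. Apply the bounded-size controlled gate [15] and uncompute. ∎

### 2.2. VQLS overview

For an $m$-term decomposition on $n$ qubits, the local cost function of [2] is assembled from the numbers
$$\langle\psi|U_{l'}^\dagger U_l|\psi\rangle,\qquad \langle\psi|U_{l'}^\dagger U_bZ_jU_b^\dagger U_l|\psi\rangle\quad(1\le j\le n).$$
Here $|\psi\rangle$ is the trial state and $U_b$ prepares the right-hand side. If all circuits are real, one evaluation takes
$$\tfrac12m(m+1)\,n+\tfrac12m(m-1)\tag{2.1}$$
distinct Hadamard tests.

## 3. The Problem

### 3.1. One-dimensional problems

We use the normalized matrices of [1], with $n\ge3$.

- **Dirichlet.** $A_{n,1}$ is tridiagonal with $-2$ on the diagonal and $1$ beside it. The mesh size is $h=1/(N+1)$.
- **Periodic.** $A_{n,2}=-2I+S+S^T$, with $h=1/N$.
- **Neumann/Robin.** For the conditions $u'(0)+a_0u(0)=b_0$ and $u'(1)+a_1u(1)=b_1$, the ghost-point matrix $A_{n,3}$ is $A_{n,1}$ with first row $(-2+2a_0h,\,2,\,0,\dots)$ and last row $(\dots,0,\,2,\,-2-2a_1h)$. Here $h=1/(N-1)$. We put $a=\max(|a_0|,|a_1|)$.

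With $\Lambda=\operatorname{diag}(2^{-1/2},1,\dots,1,2^{-1/2})$, the matrix $\tilde A_{n,3}=\Lambda A_{n,3}\Lambda^{-1}$ is symmetric, and its two end bonds have weight $\sqrt2$. It describes the same linear system in the unknown $\Lambda\mathbf u$.

Let $E=\{0,1,N-2,N-1\}$. Call a real matrix *admissible* if it differs from $A_{n,2}$ only in entries indexed by $E\times E$. All four matrices above are admissible. So is the symmetric Neumann matrix of [8], which is $A_{n,1}$ with its first and last diagonal entries replaced by $-1$.

### 3.2. Higher-dimensional problems

Coordinate $i$ has a register of $n_i\ge3$ qubits, a mesh size $h_i$ and an admissible matrix $A^{(i)}$ acting on that register. The discrete Laplacian is
$$L=\sum_{i=1}^d w_iA^{(i)},\qquad w_i=h_i^{-2}.$$
We write $n=\sum_i n_i$ and $n^*=\max_i n_i$. The *standard* operators are those of [1], in which each $A^{(i)}$ is one of $A_{n_i,1}$, $A_{n_i,2}$, $A_{n_i,3}$.

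## 4. Main Results

**Theorem 4.1 (One dimension).** Every admissible matrix is a linear combination of three unitaries, each implemented with $O(n)$ gates and one clean ancilla.

For $A_{n,1}$, and for $A_{n,3}$ with $a_1=-a_0$ (in particular for Neumann conditions), the three circuits use only real gates and the ancilla may be borrowed. The weight is $4$ for $A_{n,1}$ and at most $1+\sqrt{10}+2ah$ for $A_{n,3}$.

**Theorem 4.2 (Higher dimensions).** Let $d\ge2$.

(a) If every $A^{(i)}$ is symmetric, then
$$L=c_1(V_1+V_1^T)+c_2(V_2+V_2^T).$$

(b) If some $A^{(i)}$ are ghost-point matrices $A_{n_i,3}$ and the rest are symmetric, then
$$L=c_1(V_1+V_1^T)+c_2(V_2+V_2^T)+c_3(V_3-V_3^T).$$
This covers every standard operator.

The $c_j$ are real. Each $V_j$ is real orthogonal and has a circuit with no ancilla, $O(n)$ real gates, $O(d)$ rotations and depth $O(n^*+\log d)$. The implied constants are absolute.

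The weight is $\sum_i\lambda_iw_i$, where

- $\lambda_i=4$ for Dirichlet, periodic and the Neumann matrix of [8];
- $\lambda_i\le4.09+2ah_i$ for $\tilde A_{n_i,3}$;
- $\lambda_i\le4.62+2ah_i$ for $A_{n_i,3}$.

If only Dirichlet and periodic conditions occur, the weight is at most $\|L\|+\pi^2d$.

The last bound says that the weight is optimal up to a factor $1+O(\max_i h_i^2)$. Unlike those of [1], our terms are not signed permutation matrices and their circuits contain rotations. The next theorem shows that neither feature can be avoided in general.

**Theorem 4.3 (Lower bounds).** Let $d\ge1$ and let $L$ be standard.

(a) If all conditions are Dirichlet, $L$ is not a linear combination of two real orthogonal matrices.

(b) A decomposition of $L$ into signed permutation matrices has at least $2d+1$ terms.

(c) The circuits of any decomposition of $L$ into gates on at most three qubits contain at least $n/3$ gates in total.

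(d) Suppose all conditions are Robin and the $2d$ parameters $a_0^{(i)},a_1^{(i)}$ are algebraically independent. If $L$ is a combination of $m$ real-gate circuits with $r$ rotations in total, then $m+r\ge2d$.

Thus three is the exact minimum number of real terms for $A_{n,1}$. The gate count in Theorem 4.2 has optimal order, and so does the rotation count in the worst case.

## 5. LCU Decompositions

### 5.1. Patch operators

**Definition 5.1.** A real matrix $B$ on one register is a *patch operator* if the following holds for some aligning circuit $\Pi\in\{I,S,S^3,F\}$. The qubits split into *free* qubits, *flag* qubits and between one and three *active* qubits, and
$$\Pi B\Pi^T=I_{\rm free}\otimes\Big(|0\rangle\langle0|_{\rm flag}\otimes b_1+\big(I-|0\rangle\langle0|\big)_{\rm flag}\otimes b_0\Big).\tag{5.1}$$
The free and flag sets may be empty. If there are no flags we set $b_0=b_1$. In all cases $\|B\|=\max(\|b_0\|,\|b_1\|)$.

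**Lemma 5.2.** A nonzero patch operator satisfies $B=\frac12\|B\|(U_++U_-)$, where the $U_\pm$ have the form (5.1) with unitary blocks. If $B$ has a free qubit, the blocks can be taken real orthogonal, acting on the active qubits and that free qubit.

*Proof.* By the singular value decomposition, each block is $\|B\|\,u\cos(\Theta)\,v$ with $u,v$ real orthogonal and $\Theta$ real diagonal. Use the blocks $ue^{\pm i\Theta}v$. Given a free qubit, use instead
$$(I\otimes u)\,e^{\pm J\otimes\Theta}\,(I\otimes v)=I\otimes u\cos(\Theta)v\ \pm\ J\otimes u\sin(\Theta)v,$$
with $J$ acting on that qubit. ∎

### 5.2. One-dimensional problems

Let $R$ exchange $|2j-1\rangle$ and $|2j\rangle$ for $1\le j<N/2$, and multiply $|0\rangle$ and $|N-1\rangle$ by $-1$. Up to these two signs, $R$ is one of the terms of [5]. It is an orthogonal patch operator with $\Pi=S$, the bottom qubit active, all other qubits flags, $b_0=X$ and $b_1=-I$.

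For admissible $A$, the matrix $B=A-R$ differs from $X_e-2I$ only on $E\times E$. The fold commutes with $X_e$ and maps $E$ onto the states whose $n-2$ middle qubits vanish. Hence $B$ is a patch operator with $\Pi=F$, the middle qubits as flags, the top and bottom qubits active, and $b_0=I\otimes(X-2I)$. Lemma 5.2 gives
$$A=R+\tfrac12\|B\|\,(U_++U_-).\tag{5.2}$$

For $A_{n,1}$ and $A_{n,3}$, respectively,
$$b_1=I\otimes\begin{pmatrix}-1&1\\1&-2\end{pmatrix},\qquad b_1=\begin{pmatrix}-1+2a_0h&2\\1&-2\end{pmatrix}\oplus\begin{pmatrix}-1-2a_1h&2\\1&-2\end{pmatrix}.\tag{5.3}$$
The direct sum is over the value of the top qubit. That qubit can therefore be declared free in the Dirichlet case, and in the Robin case when $a_1=-a_0$.

### 5.3. Reflection pairs

Fix $\varepsilon\in\{1,-1\}$, a real matrix $B$ with $B^T=\varepsilon B$, and $\beta>0$. A *$\beta$-pair for $B$* consists of real orthogonal matrices $P,Q$ such that
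$$P^T=P,\qquad Q^T=\varepsilon Q,\qquad PQ+QP=\frac2\beta\,B\otimes I.\tag{5.4}$$
The factor $I$ acts on any additional qubits used by $P$ and $Q$. These qubits need no initialization, since (5.4) is an operator identity. With $V=PQ$, it reads
$$B\otimes I=\tfrac\beta2\,(V+\varepsilon V^T).$$

The next lemma adds two operators without increasing the number of terms.

**Lemma 5.3 (Merging).** For $j=1,2$, let $(P_j,Q_j)$ be a $\beta_j$-pair for $B_j$, with the same $\varepsilon$. Suppose the two pairs act on disjoint sets of qubits, and let $r$ be a qubit outside both sets. Put $\beta=\beta_1+\beta_2$, $c=\sqrt{\beta_1/\beta}$ and $s=\sqrt{\beta_2/\beta}$. Then
$$P=cZ_rP_1+sX_rP_2,\qquad Q=cZ_rQ_1+sX_rQ_2\tag{5.5}$$
is a $\beta$-pair for $B_1+B_2$.

*Proof.* The symmetries of $P$ and $Q$ are inherited. Operators with subscript $1$ commute with those with subscript $2$, while $Z_r$ and $X_r$ anticommute. So each first summand in (5.5) anticommutes with each second summand, and all cross terms cancel. This gives $P^2=I$ and $Q^2=\varepsilon I$, so both are orthogonal. It also gives
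$$PQ+QP=c^2\frac{2B_1}{\beta_1}+s^2\frac{2B_2}{\beta_2}=\frac2\beta(B_1+B_2).\qquad∎$$

**Lemma 5.4.** Let $b$ be a real matrix of even size with $b^T=\varepsilon b$ and $\|b\|\le1$. There is a real $b'$ such that $I\otimes Z$ and $q=b\otimes Z+b'\otimes X$ form a $1$-pair for $b$.

*Proof.* We choose $b'$ commuting with $b$, with $b'^T=\varepsilon b'$ and $b^2+b'^2=\varepsilon I$. For $\varepsilon=1$ take $b'=(I-b^2)^{1/2}$. For $\varepsilon=-1$ write $b=o\big(\bigoplus_j\kappa_jJ\big)o^T$ with $o$ orthogonal and $0\le\kappa_j\le1$, and take $b'=o\big(\bigoplus_j(1-\kappa_j^2)^{1/2}J\big)o^T$.

Then $q^T=\varepsilon q$ and $q^2=\varepsilon I$, and the anticommutator of $q$ with $I\otimes Z$ is $2b\otimes I$. ∎

### 5.4. Higher-dimensional problems

Partition the $d$ registers into $\lfloor d/2\rfloor$ *cells*. Every cell has two registers, except for one cell of three when $d$ is odd.

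**Proposition 5.5.** For each $i$, let $B_i$ be a patch operator on register $i$ with $B_i^T=\varepsilon B_i$. Suppose each cell contains at least two free qubits. Then
$$\sum_iw_iB_i=\frac\beta2(V+\varepsilon V^T),\qquad\beta=\sum_iw_i\|B_i\|,$$
for a real orthogonal $V$ acting on the $n$ system qubits.

*Proof.* Conjugate by the product $\Pi$ of the aligning circuits. The sum then acts trivially on every free qubit. In each cell choose two free qubits, a *leaf qubit* and a *spare qubit*. Discard the cells on which the sum vanishes, and let $\ell$ cells remain. We may assume $\ell\ge1$.

Fix a cell $C$ and put $\beta_C=\sum_{i\in C}w_i\|B_i\|$. For $T\subseteq C$, let $\pi_T$ project onto the flag values for which $T$ is exactly the set of registers whose flags all vanish. By (5.1), the contribution of the cell is
$$\beta_C\sum_{T\subseteq C}\pi_T\otimes b_T.$$
Each $b_T$ acts on at most nine active qubits, with $b_T^T=\varepsilon b_T$ and $\|b_T\|\le1$. Apply Lemma 5.4 to each $b_T$, with the leaf qubit as the additional qubit, and call the resulting matrix $q_T$. Then
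$$P_C=Z_{\rm leaf},\qquad Q_C=\sum_{T\subseteq C}\pi_T\otimes q_T\tag{5.6}$$
is a $\beta_C$-pair for the contribution of the cell.

These $\ell$ pairs act on disjoint qubits, and none acts on a spare qubit. Merge them by Lemma 5.3 along a balanced binary tree, using a different spare qubit at each of the $\ell-1$ internal nodes. The result is a $\beta$-pair $(P,Q)$ for the conjugated sum. Take $V=\Pi^TPQ\,\Pi$. ∎

It remains to split $L$ into sums that have enough free qubits. Write
$$A^{(i)}=X_e^{(i)}+B^{(i)}+K^{(i)},\qquad K^{(i)}=\tfrac12\big(A^{(i)}-A^{(i)T}\big),$$
so that $B^{(i)}$ is symmetric. In the setting of Theorem 4.2, all three summands are patch operators.

1. The operator $X_e^{(i)}$ has the bottom qubit active and $n_i-1\ge2$ free qubits.

2. Since $S+S^T=X_e+SX_eS^T$, the matrix $B^{(i)}$ differs from $SX_eS^T-2I$ only on $E\times E$. Conjugation by $S^3$ turns $SX_eS^T$ into $X_e$ and moves $E$ to $\{1,2,3,4\}$. So $B^{(i)}$ is a patch operator with $\Pi=S^3$, the three lowest qubits active and the rest flags.

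3. Either $K^{(i)}=0$ or $A^{(i)}=A_{n_i,3}$. In the second case
$$FK^{(i)}F=I_{\rm top}\otimes|0\rangle\langle0|_{\rm middle}\otimes\tfrac12J.$$
In both cases the top qubit is free.

Color one register in each cell red and the others blue. Then $L=L_1+L_2+L_3$, where
$$\begin{aligned}
L_1&=\sum_{i\text{ red}}w_iX_e^{(i)}+\sum_{i\text{ blue}}w_iB^{(i)},\\
L_2&=\sum_{i\text{ red}}w_iB^{(i)}+\sum_{i\text{ blue}}w_iX_e^{(i)},\\
L_3&=\sum_iw_iK^{(i)}.
\end{aligned}\tag{5.7}$$
In each of $L_1$ and $L_2$, every cell contains an operator $X_e^{(i)}$ and hence two free qubits. In $L_3$, every cell contains at least two free top qubits. So Proposition 5.5 applies to all three sums.

**Example.** Take $d=2$ with Dirichlet conditions, so that $L_1=w_1X_e^{(1)}+w_2B^{(2)}$. Conjugate by $S$ on register 2 and by $H$ on both bottom qubits. The result is diagonal with entries $\pm w_1-\xi w_2$, where $\xi\in\{1,2,3\}$, and it acts trivially on the top qubit of register 1. In this basis we may take $V_1$ to be the rotation $R_y(2\theta)$ of that qubit, with
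$$\cos\theta=\frac{\pm w_1-\xi w_2}{w_1+3w_2}.$$
At most six angles occur.

## 6. Complexity Analysis

### 6.1. Resource estimates for LCU terms

**Lemma 6.1.** The matrix $R$ and the matrices $U_\pm$ of Lemma 5.2 have circuits with $O(n)$ gates and one clean ancilla. When their blocks are real, real gates and one borrowed qubit suffice.

*Proof.* Let the unitary blocks be $u_0,u_1$. Apply $\Pi$, then $u_0$, then $u_1u_0^{-1}$ controlled on the flags being zero, and finally $\Pi^T$. Lemma 2.1 gives the bounds. ∎

Call a pair *rooted* if $P=GP^\circ G^T$ and $Q=G'Q^\circ G'^T$, where $P^\circ,Q^\circ$ act on one qubit, the *root*, and $G,G'$ are real orthogonal on the qubits of the pair.

We use two normal forms. A symmetric orthogonal matrix of trace zero is orthogonally similar to $Z\otimes I$. An antisymmetric orthogonal matrix is orthogonally similar to $J\otimes I$.

**Lemma 6.2.** Merging $\ell$ rooted pairs along a balanced tree gives a rooted pair. Each of $G,G'$ is the product of the corresponding $\ell$ given matrices and a circuit of $O(\ell)$ real gates and depth $O(1+\log\ell)$.

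*Proof.* In (5.5),
$$P=G_1G_2\big(cZ_rP_1^\circ+sX_rP_2^\circ\big)(G_1G_2)^T.$$
The middle factor acts on three qubits and is symmetric, orthogonal and traceless. It therefore equals $gZ_rg^T$ for a real orthogonal three-qubit gate $g$. Set $G=G_1G_2g$ and take $r$ as the new root. The same argument applies to $Q$, with $J_r$ in place of $Z_r$ if $\varepsilon=-1$.

Each node adds $O(1)$ gates, and nodes on the same level act on disjoint qubits. ∎

For instance, suppose $P_1^\circ$ and $P_2^\circ$ are $Z$ gates on roots $1$ and $2$. One may then take $g=CZ_{r,2}\,\mathrm{CNOT}_{1\to r}\,R_y(\theta)_r$, with $\cos\theta=c$ and $\sin\theta=s$.

**Lemma 6.3.** The matrix $V$ of Proposition 5.5 has an ancilla-free circuit with $O(n)$ real gates, $O(d)$ rotations and depth $O(n^*+\log d)$. The same bounds hold for controlled $V$ and controlled $V^T$.

*Proof.* Consider the pair (5.6). By the normal forms, $q_T=g_TQ^\circ g_T^T$. Here $Q^\circ$ is $Z$ or $J$ on the leaf qubit, and $g_T$ is real orthogonal on at most ten qubits. So the pair is rooted, with $G=I$ and $G'=\sum_T\pi_T\otimes g_T$.

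To implement $G'$, list the at most eight subsets $T\subseteq C$ by increasing size. For each $T$, apply a gate $\gamma_T$ controlled on all flags of the registers in $T$ being zero. On the range of $\pi_T$, the gates that act are the $\gamma_{T'}$ with $T'\subseteq T$, and $\gamma_T$ comes last. We can therefore define $\gamma_T$ inductively so that their product is $g_T$.

By Lemma 2.1(b), borrowing the spare qubit of the cell, this takes $O(\sum_{i\in C}n_i)$ gates and $O(1)$ rotations. The aligning circuits have the same order of cost, since an increment can borrow a qubit from another register of its cell.

All of these circuits stay inside their cells, so they run in parallel in depth $O(n^*)$. Lemma 6.2 adds $O(d)$ gates in depth $O(\log d)$. Finally,
$$V=\Pi^T\,GP^\circ G^T\,G'Q^\circ G'^T\,\Pi .$$
To control $V$, it suffices to control the two one-qubit gates $P^\circ$ and $Q^\circ$. Reversing the circuit gives $V^T$. ∎

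All angles come from $O(d)$ matrices of bounded size, so no classical computation on the full grid is needed.

### 6.2. VQLS and block encoding

By (2.1), one cost evaluation needs $10n+6$ Hadamard tests in the setting of Theorem 4.2(a), and $21n+15$ in that of Theorem 4.2(b). These counts hold for every $d$. Each test has $O(n)$ gates besides the ansatz and $U_b$.

A decomposition with $\Theta(d)$ terms needs $\Theta(d^2n)$ tests. An ansatz that touches every qubit already has $\Omega(n)$ gates, so the total size of the test circuits drops by a factor $\Omega(d^2)$. This comparison does not count the repetitions needed for statistical accuracy.

Applying the standard LCU circuit [3] to Theorem 4.2(a) gives an exact block encoding of $L/\lambda$ with two clean ancillas and $O(n)$ gates. For the boundary conditions of [8], the subnormalization is $4\sum_ih_i^{-2}$. This equals the value in [8], where $3+\lceil\log_2d\rceil$ ancillas are used. Theorem 4.2(b) needs three ancillas. There is no conflict with the lower bound of [10], because our terms are not black boxes.

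### 6.3. Comparison with existing methods

The table lists numbers of terms. In the earlier $d$-dimensional decompositions we have combined the identity terms.

| Problem | Reference [1] | Other earlier work | This paper |
|---|---|---|---|
| 1D Dirichlet | 5, weight 5 | 4, weight 5 [5]; 5, weight 4 [4] | 3, weight 4 |
| 1D Neumann / Robin | 7 / 10 | | 3 |
| $d$-dim. Dirichlet | $4d+1$ | $3d+1$, from [5] | 4 |
| $d$-dim. mixed | up to $9d+1$ | | 6, or 4 after symmetrization |
| 1D, coefficient of degree $k$ | $O(n^k)$ | | 27 |

A single term of [1] has $O(n^*)$ gates, while one of ours has $O(n)$. Summed over all terms, both decompositions have $O(n)$ gates. We have not optimized the constants in our circuits.

## 7. Proofs of the Main Results

*Proof of Theorem 4.1.* The decomposition is (5.2), and Lemma 6.1 gives the circuits. When the top qubit is free, Lemma 5.2 provides real terms.

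The weight is $1+\max(3,\|b_1\|)$. In (5.3) the Dirichlet block has norm $(3+\sqrt5)/2<3$. Each Robin block is the rank-one matrix $(-1,1)^T(1,-2)$, of norm $\sqrt{10}$, plus a perturbation of norm at most $2ah$. ∎

*Proof of Theorem 4.2.* Apply Proposition 5.5 to (5.7), with $\varepsilon=1$ for $L_1,L_2$ and $\varepsilon=-1$ for $L_3$. In case (a), $L_3=0$. Lemma 6.3 gives the circuits.

The weight is $\sum_i\lambda_iw_i$ with $\lambda_i=1+\|B^{(i)}\|+\|K^{(i)}\|$. For the Dirichlet matrix, the periodic matrix and the Neumann matrix of [8], $B^{(i)}$ is a direct sum of blocks $X-2I$ and scalars $-2$ or $-1$. Hence $\lambda_i=4$.

For Robin conditions, $B^{(i)}$ consists of blocks $X-2I$, the block
$$-2I+\begin{pmatrix}2a_0h_i&e&0\\e&0&1\\0&1&0\end{pmatrix}$$
on the sites $0,1,2$, and its mirror image with $-a_1$ in place of $a_0$. Thus
$$\|B^{(i)}\|\le2+\sqrt{1+e^2}+2ah_i.$$
For $\tilde A_{n_i,3}$ we have $e=\sqrt2-1$ and $K^{(i)}=0$. For $A_{n_i,3}$ we have $e=\frac12$ and $\|K^{(i)}\|=\frac12$. The stated bounds follow.

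Finally, Dirichlet and periodic matrices are negative semidefinite, so in that case $\|L\|=\sum_iw_i\|A^{(i)}\|$. The periodic norm is $4$, and the Dirichlet norm is $4\cos^2(\pi h_i/2)\ge4-\pi^2h_i^2$. ∎

*Proof of Theorem 4.3.* (a) Suppose $L=c_1U_1+c_2U_2$ with $U_1,U_2$ real orthogonal. Taking real parts, we may assume that $c_1,c_2$ are real. With $W=U_1^TU_2$,
$$L^2=(c_1^2+c_2^2)I+c_1c_2(W+W^T).$$
The nonreal eigenvalues of $W$ occur in conjugate pairs, so every eigenvalue of $W+W^T$ other than $\pm2$ has even multiplicity. Hence $L^2$ has at most two simple eigenvalues. The same holds for $L$, which is negative definite.

We now exhibit three simple eigenvalues. Put $M_i=2^{n_i}+1$. The largest eigenvalue of $L$,
$$\eta=\sum_iM_i^2\big(2\cos(\pi/M_i)-2\big),$$
is simple. Since $L$ has integer entries, every Galois conjugate of $\eta$ is also a simple eigenvalue.

Let $M$ be the least common multiple of the $M_i$. An automorphism of $\mathbb Q(e^{i\pi/M})$ sends each $\cos(\pi/M_i)$ to $\cos(k\pi/M_i)\le\cos(\pi/M_i)$, for some odd $k$. If it fixes $\eta$, it must therefore fix $\cos(\pi/M_1)$. So $\eta$ has at least as many conjugates as $\cos(\pi/M_1)$, namely $\varphi(M_1)/2$, where $\varphi$ is Euler's function. This is at least $3$ because $M_1\ge9$ is odd, a contradiction.

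(b) The row of an interior grid point has $2d+1$ nonzero entries, and each term supplies only one.

(c) If no gate touches some system qubit, then $L$ commutes with $Z$ on that qubit. But if the qubit is bit $j$ of a register, $L$ couples the sites $2^j-1$ and $2^j$ of that register, and these differ in bit $j$. So all $n$ qubits are touched.

(d) The entries of $L$ lie in the field generated by algebraic numbers, the $m$ coefficients, and the numbers $e^{i\theta/2}$ for the $r$ rotation angles. This field has transcendence degree at most $m+r$. Differences of diagonal entries of $L$ give $2a_0^{(i)}/h_i$ and $2a_1^{(i)}/h_i$ for every $i$, and the $h_i$ are rational. Hence the transcendence degree is at least $2d$. ∎

## 8. Extensions

### 8.1. Constant coefficient first-order terms

Central differences for $\Delta+\mathbf p\cdot\nabla$ add $\delta_i(S^T-S)$ to $A^{(i)}$ away from the boundary, where $\delta_i=p_ih_i/2$. For $d=1$, the decomposition in [1] has seven terms.

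**Theorem 8.1.** Suppose each $A^{(i)}$ is real and differs from $A_{n_i,2}+\delta_i(S^T-S)$ only on $E\times E$. For $d\ge2$, the matrix $L$ is a combination of eight real orthogonal matrices with the circuit bounds of Theorem 4.2. For $d=1$, four unitaries suffice, each with $O(n)$ gates and one clean ancilla.

*Proof.* We have $S^T-S=J_e+SJ_eS^T$. So the antisymmetric part of $A^{(i)}$ is $\delta_iJ_e$, which has at least two free qubits, plus a patch operator aligned by $S^3$.

For $d\ge2$, split these antisymmetric parts by color as in (5.7), and apply Proposition 5.5 with $\varepsilon=-1$. This gives four terms. The symmetric parts are admissible and give four more.

For $d=1$, both $X_e+\delta_1J_e$ and $A^{(1)}-X_e-\delta_1J_e$ are patch operators. Apply Lemmas 5.2 and 6.1 to each. ∎

### 8.2. Polynomial coefficients

Consider $u''+p(x)u'$ with Dirichlet conditions, where $p$ is a real polynomial of degree $k$. Put
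$$x_j=(j+1)h,\qquad M=\operatorname{diag}\big(p(x_j)\big),\qquad \mu=\max_{[0,1]}|p|.$$
The normalized discretization in [1] is $A_{n,1}+h^2MD$, where
$$2hD=S^T-S+|0\rangle\langle N-1|-|N-1\rangle\langle0|.$$

**Theorem 8.2.** For $n\ge5$ and every $k$, the matrix $A_{n,1}+h^2MD$ is a linear combination of $27$ unitaries, with weight at most $4+7h\mu$. Each has an exact circuit of $O((k+1)n)$ one-qubit, CNOT and Toffoli gates with one clean ancilla.

We use generalized quantum signal processing [16]. Let $f$ be a polynomial of degree at most $r$ with $|f|\le1$ on the unit circle, and let $W$ be unitary. Then some circuit with one signal qubit, $r$ controlled applications of $W$ and $r+1$ one-qubit gates has $f(W)$ as its $\langle0|\cdot|0\rangle$ block on the signal qubit.

*Proof.* We may assume $\mu>0$.

*Step 1: the boundary.* Write the matrix as $A'+\frac h2M(S^T-S)$, where
$$A'=A_{n,1}+\tfrac h2\Big(p(x_0)|0\rangle\langle N-1|-p(x_{N-1})|N-1\rangle\langle0|\Big).$$
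The matrix $A'$ is admissible. By (5.2) it is a combination of three terms of weight at most $4+h\mu/2$.

*Step 2: residues modulo 8.* Write $j=8y+s$ with $0\le s<8$, so that $y$ occupies the upper $n'=n-3$ qubits. Let $\pi_0$ project the three lowest qubits onto $|000\rangle$. Let $\hat H,\hat Z$ denote $H,Z$ on the second lowest qubit.

For $j\equiv0\pmod 8$,
$$\langle j|(S^{-2}-I)=\langle j+2|-\langle j|=-\sqrt2\,\langle j|\hat H\hat Z .$$
Also $\sum_sS^s\pi_0S^{-s}=I$ and $MS^s\pi_0=S^s(M_s\otimes|000\rangle\langle000|)$, where $M_s=\operatorname{diag}_y\,p(x_{8y+s})$. Therefore
$$M(S^T-S)=-\sqrt2\sum_{s=0}^7S^s\big(M_s\otimes|000\rangle\langle000|\big)\hat H\hat Z\,S^{1-s}.\tag{8.1}$$

*Step 3: the position operator.* On the upper qubits define
$$t=\frac{2y}{2^{n'}-1}-1=-\sum_{j=0}^{n'-1}\kappa_jZ_j,\qquad\kappa_j=\frac{2^j}{2^{n'}-1}.$$
Then $M_s=q_s(t)$, where $q_s$ has degree at most $k$ and $|q_s|\le\mu$ on $[-1,1]$.

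Divide the upper qubits into two nonempty halves whose sizes differ by at most one, and write $t=t_1+t_2$ accordingly. The pair $(I,-Z_j)$ is a rooted $\kappa_j$-pair for $-\kappa_jZ_j$. Merge these pairs within each half, taking the node qubits from the other half. There are enough, since a half of size $z$ needs $z-1$ nodes. By Lemmas 5.3 and 6.2,
$$t_\alpha=\tfrac12\tau_\alpha(V_\alpha+V_\alpha^T)\quad(\alpha=1,2),\qquad\tau_1+\tau_2=1,$$
where each $V_\alpha$ is a real circuit of $O(n)$ gates on the upper qubits.

Use the two lowest qubits as selectors, the first with basis labelled by $\alpha\in\{1,2\}$. The reflection
$$\sum_\alpha|\alpha\rangle\langle\alpha|\otimes\big(|0\rangle\langle1|\otimes V_\alpha+|1\rangle\langle0|\otimes V_\alpha^T\big)$$
has block $t$ in the selector state $\big(\sum_\alpha\sqrt{\tau_\alpha}|\alpha\rangle\big)|+\rangle$. Conjugating by a real preparation of this state gives a reflection $U$ with $\langle00|U|00\rangle=t$.

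*Step 4: the polynomial.* As in qubitization [17], put $\rho=2|00\rangle\langle00|-I$ and $W=\rho U$. The operator $C=\frac12(W+W^{-1})=\frac12(\rho U+U\rho)$ commutes with $\rho$ and equals $t$ on the $|00\rangle$ subspace. Hence $\langle00|q_s(C)|00\rangle=M_s$.

Apply signal processing to
$$f(z)=\mu^{-1}z^kq_s\big(\tfrac12(z+z^{-1})\big),$$
with the third lowest qubit as the signal qubit, and multiply by $W^{-k}$. This gives a circuit $\mathcal U_s$ of $O((k+1)n)$ gates on the system qubits such that
$$\pi_0\,\mathcal U_s\,\pi_0=\mu^{-1}M_s\otimes|000\rangle\langle000|.$$

*Step 5: removing the projectors.* Let $\Xi=\pi_0+e^{2\pi i/3}(I-\pi_0)$, a three-qubit gate. The other three blocks of $\mathcal U_s$ cancel when we sum over powers of $\Xi$, so
$$\pi_0\,\mathcal U_s\,\pi_0=\frac13\sum_{r=0}^2\Xi^r\,\mathcal U_s\,\Xi^r .$$
Substituting into (8.1) writes $\frac h2M(S^T-S)$ as a combination of $24$ unitaries of total weight $4\sqrt2\,h\mu$. The increments borrow the ancilla. Together with Step 1 this gives $27$ terms and weight at most $4+(\frac12+4\sqrt2)h\mu\le4+7h\mu$. ∎

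## 9. Discussion

The linear growth in $d$ of earlier LCU decompositions is forced for signed permutation terms, but not for efficient circuits in general. Using idle system qubits to carry anticommuting generators removes this growth. It keeps the total gate count linear and, for Dirichlet and periodic problems, keeps the weight asymptotically optimal.

Some questions remain. For the Dirichlet problem with $d\ge2$, the least number of efficient real terms is three or four, and we have not determined which. Theorem 4.3(a) concerns real terms only, and we do not know whether two complex terms can have exact circuits of polynomial size. It would also be useful to reduce the six ghost-point terms to four, and to extend Theorem 8.2 to coefficients that depend on several variables.
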